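\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hb}{\overline{H}}

\begin{document}

\begin{center}
\Large\bf The extinction time of nonlinear Hawkes processes:\\
an Eyring--Kramers law for general memory
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
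\end{center}

\begin{abstract}
We study nonlinear Hawkes processes with a large intensity function and a small exciting function, or equivalently $N$ Hawkes processes in mean-field interaction. If the intensity function is concave, supercritical and zero at the origin, the activity persists for a very long time and then stops. We prove that the time of the last event is asymptotically exponential with rate $A\sqrt{N}e^{-NV}$, and we identify both constants. The exciting function is general and may have a heavy tail, so the process has no finite-dimensional Markov description. Uniqueness and nondegeneracy of the most likely path to extinction are proved rather than assumed. Our condition on the tail of the exciting function is optimal.
\end{abstract}

\section{Introduction}

A Hawkes process is a simple point process $N$ whose intensity depends on its own past through
\[
\lambda_t=\phi\left(\int_{-\infty}^{t-}h(t-s)N(ds)\right),
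\]
where $\phi$ is the intensity function and $h$ is the exciting function. The linear model is due to Hawkes \cite{Hawkes} and the nonlinear one to Br\'emaud and Massouli\'e \cite{BM}. For large time limit theorems, see \cite{Bacry,BT,ZhuCLT,ZhuLDP,WZ}.

Gao and Zhu \cite{GZ} considered the regime in which $(\phi,h)$ is replaced by $(\phi/\epsilon,\epsilon h)$ and $\epsilon\to0$. For $\epsilon=1/N$ this describes the total activity of the mean-field network of Delattre et al.\ \cite{DFH}. They obtained fluctuations, moderate deviations and large deviations on a fixed time interval, one of their motivations being rare events in neural networks. Later developments are described in \cite{GWZ}.

A fixed time interval does not reach the time scale on which rare events actually occur. The basic example is a network without external input, $\phi(0)=0$, which is supercritical, $\phi'(0)\int h>1$. Its deterministic limit stays active forever. The finite network stays near the active equilibrium for a very long time, and then a fluctuation silences it. One would like to know how long this takes.

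This question has been studied in several related models. For Markovian neurons with reset, L\"ocherbach and Monmarch\'e \cite{LM} proved that the last spike comes exponentially late, and that certain exit times are asymptotically exponential. For Hawkes networks with an exponential kernel, Agathe-Nerine \cite{AN} proved stability over polynomial times. Duval and Lu\c{c}on \cite{DL} point out that long-term stability is open for general kernels. Hamza et al.\ \cite{HJK} showed that age-structured populations persist for an exponentially long time. Chazottes et al.\ found the sharp extinction rate of one-type birth-and-death processes \cite{CCM1}, and exponential bounds for several types \cite{CCM2}.

Sharp asymptotics of this kind are known as Eyring--Kramers laws. Their proofs usually rely on a Markov generator together with reversibility or an explicit invariant measure, see \cite{BdH} and the recent works \cite{BDG,WZ2}. Formal derivations without that structure are given in \cite{AM,BR}. A Hawkes process with a general kernel has none of these features.

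In this paper we prove an Eyring--Kramers law for the time $\tau_\epsilon$ of the last event. For $\phi$ bounded and strictly concave and $h\ge0$,
\[
r_\epsilon\tau_\epsilon\to\mathrm{Exp}(1)\quad\text{in distribution},\qquad r_\epsilon=A\epsilon^{-1/2}e^{-V/\epsilon}.
\]
Here $V$ is the minimum of the rate function of \cite{GZ} over paths to extinction on the whole line, and $A$ is given by a Fredholm determinant. Apart from bounded variation, we only require that $\int_T^\infty(t-T)h(t)dt=o(1/\log T)$, and this condition cannot be weakened. To our knowledge, neither the exponent $V$ nor the exponential law was known for general kernels.

The key observation is that concavity of $\phi$ makes the Euler--Lagrange equations a cooperative system, and the optimal path a standing front between two stable states of that system. Uniqueness then follows from the sliding method \cite{BN}, in the spirit of work on nonlocal bistable fronts \cite{BFRW}, and nondegeneracy from a Perron--Frobenius argument. After a change of measure we apply Laplace's method on path space, as in \cite{Bolt}, and treat the translation mode by a collective coordinate, an idea that goes back to Langer \cite{Langer}. Periods of very low activity are hard to control when $h$ has a heavy tail. We handle them all at once by using the fact that at most one event can be the last one.

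Section \ref{Main} states the results on the optimal path, on the extinction time and on the effect of the memory. Section \ref{Network} restates the main theorem for networks. The proofs are in Section \ref{Proofs}.

\section{Main Results}\label{Main}

We use the following notations.
\begin{itemize}
\item $H(t)=\int_t^\infty h$, $\Hb(T)=\int_T^\infty H$, $\mu=\Hb(0)=\int_0^\infty th(t)dt$ and $\check h(t)=h(-t)$.
\item $\cK_C$ is the set of measures $\eta$ on $\R$ with $\eta((t,t+1))\le C$ for all $t$. It is vaguely compact. We put $\cK=\bigcup_C\cK_C$.
\item $U_\eta(t)=\int h(t-s)\eta(ds)$ is the input at time $t$, and $M_\eta(t)=\int_{(-\infty,t]}H(t-s)\eta(ds)$ is the input still to be delivered after time $t$ by the past.
\end{itemize}

\begin{assumption}\label{A1}
$\phi:[0,\infty)\to[0,\infty)$ is bounded and $C^2$, with $\phi(0)=0$, $\phi''<0$ and $\alpha:=\phi'(0)>1$.
\end{assumption}

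\begin{assumption}\label{A2}
$h\ge0$ has bounded variation, $\int_0^\infty h=1$ and $\mu<\infty$. We take $h$ left continuous and zero on $(-\infty,0]$.
\end{assumption}

\begin{assumption}\label{A3}
$\Hb(T)\log T\to0$ as $T\to\infty$.
\end{assumption}

\begin{assumption}\label{A4}
The initial history $\eta_0\in\cK$ is carried by $(-\infty,0]$, and $M_{\eta_0}(0)>0$.
\end{assumption}

The condition $\int h=1$ is only a normalization. Assumption \ref{A3} holds whenever $\int_1^\infty h(t)\,t\log t\,dt<\infty$. Assumption \ref{A1} implies $\phi'>0$. Let $m$ and $w_*$ be the positive solutions of
\[
\phi(m)=m,\qquad \alpha(1-e^{-w_*})=w_*,
\]
and put $q=e^{-w_*}$. By concavity, $\phi'(m)<1$ and $\alpha q<1$.

Let $Z^\epsilon$ be the measure equal to $\eta_0$ on $(-\infty,0]$ and to $\epsilon N^\epsilon$ on $(0,\infty)$, where the point process $N^\epsilon$ has intensity
\[
\lambda_t^\epsilon=\epsilon^{-1}\phi(U_t),\qquad U_t:=U_{Z^\epsilon}(t).
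\]
We write $M_t=M_{Z^\epsilon}(t)$ and call the points of $N^\epsilon$ spikes. The extinction time $\tau_\epsilon$ is the supremum of the spike times, with $\sup\emptyset=0$. It is not a stopping time.

\subsection{The optimal path}\label{SecPath}

Let $\ell(y;y')=y\log(y/y')-y+y'$. On the whole line, the rate function of \cite{GZ} reads
\[
I(\eta)=\int_\R\ell\big(\eta'(t);\phi(U_\eta(t))\big)dt
\]
if $\eta$ has a density $\eta'$, and $I(\eta)=\infty$ otherwise. The paths to extinction and their minimal cost are
\[
\cX=\{\eta\in\cK:\ U_\eta(-\infty)=m,\ \eta((0,\infty))<\infty\},\qquad V=\inf_{\cX}I .
\]

\begin{theorem}\label{PathThm}
Suppose Assumptions \ref{A1} and \ref{A2} hold. Up to translation, the system
\begin{equation}\label{EL}
u=h*\big(\phi(u)e^{-w}\big),\qquad w=\check h*\big(\phi'(u)(1-e^{-w})\big)
\end{equation}
has exactly one continuous nonnegative solution with $(u,w)(-\infty)=(m,0)$ and $(u,w)(+\infty)=(0,w_*)$. It satisfies $u'<0<w'$. The minimizers of $I$ on $\cX$ are the translates of $\eta_*=\phi(u)e^{-w}dt$. In particular
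\[
V=\int_\R\phi(u)\big(1-e^{-w}-we^{-w}\big)dt .
\]
Moreover $C^{-1}\mu\le V\le C\mu$, where $C$ depends only on $\phi$.
\end{theorem}

Define the functions
\[
x=\phi(u)e^{-w},\qquad\beta=\phi'(u)e^{-w},\qquad\chi=|\phi''(u)|(1-e^{-w}).
\]
Let $R$ be the resolvent kernel, $R(t,s)=h(t-s)+\int_s^th(t-r)\beta(r)R(r,s)dr$, and let $K$ be the operator on $L^2(\R)$ with kernel
\[
K(s,s')=\sqrt{x(s)x(s')}\int_\R R(t,s)R(t,s')\chi(t)dt .
\]
The operator $1-K$ plays the role of the Hessian of $I$ at $\eta_*$. The next theorem says that it degenerates only in the direction of translations.

\begin{theorem}\label{HessThm}
Suppose Assumptions \ref{A1} and \ref{A2} hold. Then $K$ is of trace class, $0\le K\le1$, and $1$ is a simple eigenvalue with eigenfunction $\psi=\sqrt{x}\,w'$. Hence the product ${\det}'(1-K)=\prod(1-\lambda_j)$ over the other eigenvalues $\lambda_j$ belongs to $(0,1]$.
\end{theorem}

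\subsection{The extinction time}\label{SecTime}

Since $\alpha>1$, we can fix $\rho_0,c_0>0$ and $a\in(0,m)$ such that
\begin{equation}\label{level}
(1-e^{-\rho_0})\phi(y)\ge(\rho_0+c_0)y,\qquad0\le y\le a .
\end{equation}
We normalize the optimal path by $u(0)=a$, and put $\zeta=\sup\{t>0:U_t>a\}$. Our main result is the following.

\begin{theorem}\label{MainThm}
Suppose Assumptions \ref{A1}--\ref{A4} hold, and let
\begin{equation}\label{rate}
r_\epsilon=\left(\frac{\int_\R x(t)w'(t)^2dt}{2\pi\epsilon\,{\det}'(1-K)}\right)^{1/2}e^{-V/\epsilon}.
\end{equation}
As $\epsilon\to0$:
\begin{enumerate}
\item[(i)] $\P(r_\epsilon\tau_\epsilon>t)\to e^{-t}$ for every $t\ge0$.
\item[(ii)] $\sup_{t\ge-T}|U_{\zeta+t}-u(t)|\to0$ in probability for every $T$.
\item[(iii)] If $\int\Hb(-s)\eta_0(ds)<\infty$, for instance if $\eta_0$ is finite, then $r_\epsilon\E[\tau_\epsilon]\to1$.
\end{enumerate}
\end{theorem}

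The proof rests on three lemmas, all stated under the assumptions of Theorem \ref{MainThm}. Put $\omega(T)=\Hb(T/3)+1/T$. By Assumption \ref{A3}, $\omega(e^{c/\epsilon}-1)=o(\epsilon)$ for each $c>0$. So we can choose $L=L_\epsilon$ with
\begin{equation}\label{L}
\epsilon\log L\to0,\qquad\omega(L-1)=o(\epsilon).
\end{equation}
In particular $L\ge1/\epsilon$ for small $\epsilon$. The distance to the optimal path centered at time $\theta$ is measured by
\[
d(\theta,T)=\sup_{t\ge-T}|U_{\theta+t}-u(t)|+\int_0^\infty|U_{\theta+t}-u(t)|dt .
\]
The first lemma says that extinction takes place along the optimal path.

\begin{lemma}\label{LocLem}
For every $\delta>0$, the probability that $\tau_\epsilon\le e^{V/\epsilon}$ and that either $\zeta\le3L$ or $d(\zeta,2L)>\delta$ tends to zero.
\end{lemma}

The second lemma computes the probability of doing so, per unit time. Fix a nonzero $g\in C_c^1((0,1))$ with $g\ge0$ and $\int g^2/\chi<1$, and let $b=-\int gu'>0$. Given $\delta_\epsilon\to0$, define
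\[
F(\theta)=\int g(t)\big(U_{\theta+t}-u(t)\big)dt,\qquad
\Xi(\theta)=\frac{b}{\sqrt{2\pi\epsilon}}\,e^{-F(\theta)^2/(2\epsilon)}1_{\{d(\theta,L)\le\delta_\epsilon\}}.
\]
The function $\Xi$ acts as an approximate Dirac mass at the time of the collapse. Let $\tilde\P_\theta$ be the law of the process whose intensity is multiplied by $e^{-w(t-\theta)}$ for $t>\theta-L$.

\begin{lemma}\label{LapLem}
Fix $C$ and $\delta_\epsilon\to0$. Let $\theta\ge L$, and condition on a past up to time $\theta-L$ that belongs to $\cK_C$. Both $\theta$ and the past may depend on $\epsilon$. Then
\[
\E[\Xi(\theta)\mid\cF_{\theta-L}]\le(1+o(1))r_\epsilon .
\]
If $E_\epsilon$ are events with $\tilde\P_\theta(E_\epsilon,\ d(\theta,L)\le\delta_\epsilon\mid\cF_{\theta-L})\to1$, then
\[
\E[\Xi(\theta)1_{E_\epsilon}\mid\cF_{\theta-L}]\ge(1-o(1))r_\epsilon .
\]
\end{lemma}

The third lemma is a lower bound valid for every past.

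\begin{lemma}\label{LowLem}
Let $L_1=L^2+2L$. For the process with initial history $\eta\in\cK$,
\[
\P(\tau_\epsilon\le L_1)\ge(1-o(1))\,r_\epsilon L_1\,e^{-\alpha M_\eta(L)/\epsilon},
\]
where the term $o(1)$ does not depend on $\eta$.
\end{lemma}

\subsection{The effect of the memory}\label{SecMemory}

The conditions on the tail of $h$ are sharp.

\begin{proposition}\label{SharpProp}
Suppose Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold, except that $\mu=\infty$ is allowed.
\begin{enumerate}
\item[(i)] If $\mu=\infty$, then $\epsilon\log\tau_\epsilon\to\infty$ in probability.
\item[(ii)] If Assumption \ref{A3} fails and $\eta_0=m\,dt$ on $(-\infty,0]$, then $\limsup_{\epsilon\to0}\P(\tau_\epsilon>e^{c/\epsilon})>0$ for every $c>0$.
\end{enumerate}
\end{proposition}

Thus Theorem \ref{MainThm}(i) holds for all initial histories if and only if Assumption \ref{A3} holds. For the exponential kernel the determinant can be evaluated.

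\begin{corollary}\label{ExpCor}
Let $h(t)=e^{-t}$ for $t>0$. For $0<y<m$, let $W(y)>0$ solve $(1-e^{-W})/W=y/\phi(y)$. Then $V=\int_0^mW(y)dy$ and
\[
r_\epsilon=\left(\frac{m(1-\phi'(m))(1-q)(1-\alpha q)}{2\pi\epsilon}\right)^{1/2}e^{-V/\epsilon}.
\]
\end{corollary}

\begin{remark}
The proofs use both the sign of $h$ and the concavity of $\phi$. Inhibition, and transitions between the two active states of a sigmoid $\phi$, are not covered.
\end{remark}

\section{The last spike of a high-dimensional Hawkes process}\label{Network}

Consider $N$ neurons with spike trains $Z^{N,1},\dots,Z^{N,N}$, each with intensity
\[
\phi\left(U_{\eta_0}(t)+\frac1N\sum_{j=1}^N\int_0^{t-}h(t-s)dZ_s^{N,j}\right).
\]
The choice $\eta_0=\delta_0$ means that every neuron fires at time zero. The sum of the spike trains has the law of $N^\epsilon$ with $\epsilon=1/N$, so Theorem \ref{MainThm} gives the following.

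\begin{theorem}
Suppose Assumptions \ref{A1}--\ref{A4} hold and $\eta_0$ is finite. The time $T_N$ of the last spike in the network satisfies
\[
\E[T_N]\sim\left(\frac{2\pi\,{\det}'(1-K)}{N\int_\R x(t)w'(t)^2dt}\right)^{1/2}e^{NV},
\]
and $T_N/\E[T_N]$ converges in distribution to an exponential variable of mean one.
\end{theorem}

For $h(t)=p(1+t)^{-1-p}$, this applies for every $p>1$. For $0<p\le1$, the lifetime is superexponential in $N$ by Proposition \ref{SharpProp}(i).

\section{Proofs}\label{Proofs}

We write $Z$, $\tau$, $r$ for $Z^\epsilon$, $\tau_\epsilon$, $r_\epsilon$. Constants $C$ do not depend on $\epsilon$ and may change from line to line.

\subsection{Preliminaries}

Since $h$ is integrable and of bounded variation, $C_h=\sum_k(\sup_{[k,k+1]}h+\mathrm{Var}_{[k,k+1]}h)$ is finite. Integration by parts on unit intervals gives, for a signed measure $\nu$,
\begin{equation}\label{BV}
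|U_\nu(t)|\le C_h\sup\{|\nu(J)|:J\text{ an interval of length at most }1\}.
\end{equation}
It follows that $U_\eta$ and $M_\eta$ are uniformly bounded on $\cK_C$. As $T\to\infty$, the part of $\eta$ on $(-\infty,t-T]$ contributes $o(1)$ to $U_\eta(t)$ and $O(\Hb(T-1))$ to $M_\eta(t)$, uniformly on $\cK_C$. If $\eta_n\to\eta$ in $\cK_C$, then $U_{\eta_n}\to U_\eta$ almost everywhere. If in addition $\eta$ has no atoms, then $U_\eta$ and $M_\eta$ are continuous, and $U_{\eta_n}$ and $M_{\eta_n}$ converge to them locally uniformly. By Fubini's theorem,
\begin{equation}\label{mass}
\int_s^\infty U_\eta=M_\eta(s)+\eta((s,\infty)).
\end{equation}

Define
\[
\cL(\eta,f)=\int\phi(U_\eta)(1-e^{-f})dt-\int f\,d\eta .
\]
Let $I_J$ be the rate function restricted to an open interval $J$. The variational formula for relative entropy gives $I_J=\sup_{f\in C_c(J)}\cL(\cdot,f)$, so $I_J$ is lower semicontinuous on $\cK_C$. Also $\cL(\eta,f)\le I_J(\eta)$ whenever $f$ vanishes off $J$ and the integrals converge. By \eqref{level} and \eqref{mass}, if $\eta((s,\infty))<\infty$ and $U_\eta\le a$ on $(s,\infty)$, then
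\begin{equation}\label{descent}
c_0\int_s^\infty U_\eta\le\cL(\eta,\rho_01_{(s,\infty)}).
\end{equation}

We need four standard facts about the process. First, $\exp(\cL(Z,f1_{(0,t]})/\epsilon)$ is a martingale for bounded predictable $f$. Second, on configurations with finitely many spikes $t_1<\dots<t_n$ after a time $s$, the conditional law given $\cF_s$ has density
\begin{equation}\label{density}
\prod_i\lambda^\epsilon_{t_i}\,\exp\left(-\int_s^\infty\lambda^\epsilon_tdt\right).
\end{equation}
In particular, the conditional probability of no spike after $s$ is at least $e^{-\alpha M_s/\epsilon}$. Third, by Poisson embedding \cite{BM}, a larger history produces more spikes. Fourth, $N^\epsilon$ is dominated by a Poisson process of rate $\|\phi\|_\infty/\epsilon$. By a Chernoff bound, there is therefore $C_0$ such that the events $\cG_s=\{Z|_{(-\infty,s]}\in\cK_{C_0}\}$ satisfy
\begin{equation}\label{good}
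\P(\cG_{2e^{V/\epsilon}})\to1 .
\end{equation}

\begin{lemma}\label{ZeroLem}
Let $\eta\in\cK$.
\begin{enumerate}
\item[(i)] If $I(\eta)=0$ and $\inf M_\eta>0$, then $\eta=m\,dt$.
\item[(ii)] If $I(\eta)<\infty$, $U_\eta(0)=a$ and $\int_0^\infty U_\eta\le CM_\eta(s)$ for all $s<0$, then $\eta\in\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $v=U_\eta$ is Lipschitz and solves $v=h*\phi(v)$. Hence $\sup v\le\phi(\sup v)$, that is $v\le m$. So $M_\eta'=\phi(v)-v\ge0$. As $M_\eta$ is bounded, $\phi(v)-v$ is integrable and tends to zero at $-\infty$. Thus $v(-\infty)$ equals $0$ or $m$, and $\inf M_\eta>0$ excludes $0$. Then $M_\eta(-\infty)=m\mu\ge\sup M_\eta$, so $\phi(v)\equiv v$, and $v\equiv m$ by continuity.

(ii) We have $0<\int_0^\infty U_\eta<\infty$. So $\eta((0,\infty))<\infty$, and $M_\eta$ is bounded away from zero on $(-\infty,0)$. If $t_n\to-\infty$, every limit point of $\eta(t_n+\cdot)$ has zero cost by lower semicontinuity, and equals $m\,dt$ by (i). Hence $U_\eta(t_n)\to m$.
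\end{proof}

\begin{lemma}\label{TailLem}
\begin{enumerate}
\item[(i)] Let $\kappa<1$, and let $\nu\in\cK_C$ be carried by $(-\infty,T_0]$. If $v\ge0$ is bounded and $v\le U_\nu+\kappa h*(v1_{(T_0,\infty)})$ on $(T_0,\infty)$, then $v(+\infty)=0$ and $\int_T^\infty v=O(\omega(T))$, uniformly in $\nu$ and $v$.
\item[(ii)] Let $f$ be bounded, increasing and strictly concave, with $f(0)=0$. Let $p$ be a function with limits $p_\pm$ at $\pm\infty$, such that $0\le p\le p_-$ and $p_+f'(0)<1<p_-f'(0)<\infty$. Let $v_*$ be the positive fixed point of $p_-f$. Then $v=h*(pf(v))$ has a solution with $0\le v\le v_*$ and $v(-\infty)=v_*$. Every bounded nonnegative solution satisfies the conclusions of (i).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Iteration gives $v\le Q*(U_\nu1_{(T_0,\infty)})$ on $(T_0,\infty)$, where $Q=\sum_{n\ge0}\kappa^nh^{*n}$ is a finite measure with finite first moment. So $v(+\infty)=0$, and
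\[
\int_T^\infty v\le Q([0,\infty))M_\nu(T/2)+Q([T/2,\infty))M_\nu(T_0)=O(\omega(T)).
\]
(ii) The iterates of the map $v\mapsto h*(pf(v))$, started at $v_*$, decrease to a solution. If $p'<p_-$ is close to $p_-$, then $p\ge p'$ on a left half-line, and there all the iterates stay above the positive fixed point of $p'f$. Hence $v(-\infty)=v_*$. On a right half-line we have $pf(v)\le\kappa v$ with $\kappa<1$, so (i) applies.
\end{proof}

The next lemma uses the argument of Pinelis \cite{Pinelis}.

\begin{lemma}\label{MartLem}
Let $(k_s)$ be deterministic vectors in a separable Hilbert space with $|k_s|\le C$. Let $P$ be a point process with intensity $\lambda_s/\epsilon$, where $\int\lambda<\infty$, and put
\[
X_t=\sqrt\epsilon\int_{-\infty}^tk_s\big(P(ds)-\epsilon^{-1}\lambda_sds\big),\qquad X=X_\infty .
\]
\begin{enumerate}
\item[(i)] If $\int|k|^2\lambda\le v$ almost surely, then for all $p,y>0$,
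\[
\P\big(\sup\nolimits_t|X_t|>y\big)\le2\exp\big(-py+\tfrac12p^2ve^{Cp\sqrt\epsilon}\big).
\]
\item[(ii)] Suppose $\int|k|^2x<\infty$, and $\int|k|^2|\lambda-x|$ is bounded by a deterministic $o(1)$. Let $\Sigma=\int k_s\otimes k_s\,x(s)ds$. Then $X$ converges in law to a centered Gaussian vector with covariance $\Sigma$. If $\|\Sigma\|<1$, there is $p>1$ such that, for every sequence $\delta'_\epsilon\to0$,
\[
\limsup_{\epsilon\to0}\E\big[e^{p|X|^2/2};\ |X|^2\le\delta'_\epsilon/\epsilon\big]<\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Hessian of $\xi\mapsto\cosh(p|\xi|)$ is at most $p^2\cosh(p|\xi|)$, and the jumps of $X_t$ have norm at most $C\sqrt\epsilon$. By Taylor's formula, $\cosh(p|X_t|)\exp(-\frac12p^2e^{Cp\sqrt\epsilon}\int_{-\infty}^t|k|^2\lambda)$ is a supermartingale. The maximal inequality gives the bound.

(ii) For a vector $\xi$, put $k^\xi=\langle\xi,k\rangle$. The variable
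\[
\exp\left(i\langle\xi,X\rangle-\epsilon^{-1}\int\big(e^{i\sqrt\epsilon k^\xi}-1-i\sqrt\epsilon k^\xi\big)\lambda\right)
\]
has mean one, and the second term of the exponent converges uniformly to $\frac12\langle\xi,\Sigma\xi\rangle$. This gives convergence of the finite-dimensional projections. For any orthogonal projection $\Pi$ we have $\E|\Pi X|^2\to\mathrm{tr}(\Pi\Sigma)$, which gives convergence in law.

If $v>\mathrm{tr}(\Pi\Sigma)$, then (i) with $p=y/v$ yields $\P(|\Pi X|>y)\le2e^{-(1-o(1))y^2/(2v)}$ for $y^2\le\delta'_\epsilon/\epsilon$. Choose $v$ and $\rho>0$ with $\|\Sigma\|<v<(1-\rho)^4$. Choose $\Pi$ of finite rank with $\mathrm{tr}((1-\Pi)\Sigma)<\rho^2v$, and finitely many unit vectors $\xi_i$ such that $\max_i\langle\xi_i,\xi\rangle\ge(1-\rho)|\Pi\xi|$ for all $\xi$. If $|X|>y$, then either $|(1-\Pi)X|>\rho y$ or $\langle\xi_i,X\rangle>(1-\rho)^2y$ for some $i$. Hence, in the same range of $y$,
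\[
\P(|X|>y)\le C\exp\big(-(1-o(1))(1-\rho)^4y^2/(2v)\big).
\]
So any $p$ with $1<p<(1-\rho)^4/v$ will do.
\end{proof}

\subsection{Proofs for Section \ref{SecPath}}

\begin{proof}[Proof of Theorem \ref{PathThm}]
\emph{Step 1: a minimizer exists.} The path $m1_{(-\infty,0]}dt$ shows that $V\le\int_0^\infty\phi(mH)\le\alpha m\mu$. Let $\eta_n$ be a minimizing sequence. Testing with $f=-1_{(t,t+1)}$ shows that it stays in some $\cK_C$. Translate $\eta_n$ so that $0$ is the last time at which $U_{\eta_n}=a$, and pass to a limit point $\eta$. Then $I(\eta)\le V$ and $U_\eta(0)=a$.

For $s<0$, the restriction of $\eta_n$ to $(-\infty,s]$ belongs to $\cX$ and costs at most $I_{(-\infty,s)}(\eta_n)+\alpha M_{\eta_n}(s)$. This quantity is at least $V$, so by \eqref{descent},
\[
c_0\int_0^\infty U_{\eta_n}\le I_{(s,\infty)}(\eta_n)\le\alpha M_{\eta_n}(s)+I(\eta_n)-V .
\]
Fatou's lemma and Lemma \ref{ZeroLem}(ii) give $\eta\in\cX$.

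\emph{Step 2: minimizers solve \eqref{EL}.} Let $\eta$ be any minimizer and $u=U_\eta$. Then $u(-\infty)=m$ and $u(+\infty)=0$. Lemma \ref{TailLem}(ii), in reversed time, gives a solution $w$ of the second equation in \eqref{EL}. It has the required limits and is integrable at $-\infty$. A second application gives a solution $\tilde u$ of $\tilde u=h*(e^{-w}\phi(\tilde u))$ such that $\tilde\eta=e^{-w}\phi(\tilde u)dt\in\cX$. Note that $I(\tilde\eta)=\cL(\tilde\eta,w)$.

Put $z=\phi'(u)(1-e^{-w})$. Since $w=\check h*z$, we have $\int w\,d\nu=\int zU_\nu$. Therefore, for every $\nu\in\cK$ with $\nu((0,\infty))<\infty$,
\begin{equation}\label{bregman}
\cL(\eta,w)-\cL(\nu,w)=\int(1-e^{-w})\big[\phi(u)+\phi'(u)(U_\nu-u)-\phi(U_\nu)\big]dt\ge0,
\end{equation}
and all the integrals converge. It follows that
\[
V\le I(\tilde\eta)=\cL(\tilde\eta,w)\le\cL(\eta,w)\le I(\eta)=V .
\]
Equality in the last inequality forces $\eta'=\phi(u)e^{-w}$ almost everywhere. So $(u,w)$ solves \eqref{EL}.

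\emph{Step 3: two maximum principles.} Any solution with the stated limits satisfies $0<u<m$ and $0<w<w_*$. Indeed, taking suprema in \eqref{EL} gives $u\le m$ and $w\le w_*$. The function $u$ can have no first zero, and $w$ can have no last zero. The strict upper bounds then follow from \eqref{EL}.

Let $(u_1,w_1)$ and $(u_2,w_2)$ be two solutions. For $s\in\R$ put $A=u_2-u_1(\cdot-s)$ and $B=w_1(\cdot-s)-w_2$. Then
\begin{equation}\label{lin}
A=h*(c_1A+c_2B),\qquad B=\check h*(c_1B+c_3A),
\end{equation}
where $c_1,c_2,c_3$ are the averages of $\phi'(u)e^{-w}$, $\phi(u)e^{-w}$ and $|\phi''(u)|(1-e^{-w})$ over the segment joining the two points. These coefficients are positive and bounded.

The strong maximum principle says that a continuous solution $A,B\ge0$ of \eqref{lin} is either zero or everywhere strictly positive. To see this, take an interval $J$ on which $h>0$. If $A(t)=0$, then $B=0$ on $t-J$, and so $A=0$ on $t-J+J$. Thus the zero set of $A$ is open and closed. Finally, $A\equiv0$ implies $B\equiv0$, and $A>0$ implies $B>0$.

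For the weak maximum principle, let $\rho$ be small. Take $T$ such that $H(2T)\le\rho$ and both solutions are within $\rho$ of their limits outside $[-T,T]$. Put $J_s=[-T+s\wedge0,\,T+s\vee0]$. We claim that if $A,B\le0$ on $J_s$, then $A,B\le0$ on $\R$.

Outside $J_s$ we have $c_1\le\kappa<1$. To the left of $J_s$ we have $c_3\le C\rho$, and to the right $c_2\le C\rho$. Let $A_l,B_l$ and $A_r,B_r$ be the suprema of the positive parts on the left and on the right. Then \eqref{lin} gives
\begin{align*}
A_l&\le\kappa A_l+CB_l,& B_l&\le\kappa B_l+C\rho(A_l+A_r+B_r),\\
B_r&\le\kappa B_r+CA_r,& A_r&\le\kappa A_r+C\rho(B_r+A_l+B_l).
\end{align*}
So $B_l+A_r\le C\rho(B_l+A_r)$, and for small $\rho$ all four numbers vanish.

\emph{Step 4: sliding.} Call $s$ admissible if $A,B\le0$ on $\R$. All large $s$ are admissible. Indeed, for large $s$ the inequalities hold on $[T,s-T]$ because the two pairs are near opposite limits there. They hold on $[-T,T]$ and on $[s-T,s+T]$ by the strict bounds of Step 3. Very negative $s$ are not admissible.

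Let $s_0$ be the smallest number such that all $s\ge s_0$ are admissible. If $A,B<0$ everywhere for $s=s_0$, the same holds on the compact set $J_s$ for $s$ near $s_0$. These $s$ would be admissible, a contradiction. So $A=B=0$ for $s=s_0$ by the strong maximum principle, which proves uniqueness. When the two solutions coincide, we must have $s_0=0$, which proves monotonicity.

Since $h$ has bounded variation, $u$ and $w$ are $C^1$ with bounded derivatives. The pair $(-u',w')$ solves \eqref{lin} with coefficients $(\beta,x,\chi)$, so $u'<0<w'$. Finally, $x\ge qa$ on $(-\infty,0]$, and \eqref{descent} gives $V\ge c_0M_{\eta_*}(0)\ge c_0qa\mu$.
\end{proof}

From now on $(u,w)$ is the normalized solution and $z=\phi'(u)(1-e^{-w})$. The functions $z$, $\chi$ and $w$ are comparable up to constant factors. By Lemma \ref{TailLem},
\begin{equation}\label{tails}
\int_T^\infty u+\int_{-\infty}^{-T}w=O(\omega(T)).
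\end{equation}
Let $\cA f=h*(\beta f)$, $h_s=h(\cdot-s)$, and $\cH=L^2(\chi\,dt)$ with norm $\|\cdot\|_\cH$.

\begin{proof}[Proof of Theorem \ref{HessThm}]
By concavity, $u-\cA u=h*\big(e^{-w}(\phi(u)-u\phi'(u))\big)$ is positive, with a positive limit at $-\infty$. The function $1-\cA1$ is bounded and tends to $1-\alpha q>0$ at $+\infty$. So for small $\rho>0$, the function $\bar u=u+\rho$ satisfies
\begin{equation}\label{super}
\cA\bar u\le\kappa\bar u\qquad\text{for some }\kappa<1 .
\end{equation}
For $f\ge0$ we have $\int z\,\cA f=\int w\beta f\le\int zf$, because $we^{-w}\le1-e^{-w}$. By Cauchy--Schwarz, $(\cA f)^2\le\kappa\bar u\,\cA(f^2/\bar u)$. Hence $\cA$ has norm at most $\sqrt\kappa$ on $L^2((z/\bar u)dt)$. So $(1-\cA)^{-1}=\sum_n\cA^n$ converges in operator norm on $\cH$, and by \eqref{super} also on bounded functions.

Define $S:L^2(\R)\to\cH$ by $Sf=(1-\cA)^{-1}\big(h*(\sqrt xf)\big)$. Since $R(\cdot,s)=(1-\cA)^{-1}h_s$, we have $K=S^*S$. Moreover
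\begin{equation}\label{hs}
\|h_s\|_\cH^2\le C(\check h*z)(s)=Cw(s),
\end{equation}
and $\int xw<\infty$. So $S$ is Hilbert--Schmidt and $K$ is of trace class.

The first equation of \eqref{lin} for $(-u',w')$ says that $S\psi=-u'$. The second reads $w'=\cA_*w'+\check h*(\chi|u'|)$, where $\cA_*f=\check h*(\beta f)$. By \eqref{super}, $\cA_*$ has norm at most $\kappa$ on $L^1(\beta\bar u\,dt)$, which contains $w'$. Hence $w'=\sum_n\cA_*^n\big(\check h*(\chi|u'|)\big)$, and Fubini's theorem gives $S^*(-u')=\psi$. Thus $K\psi=\psi$ with $\psi>0$, and therefore
\[
\langle f,(1-K)f\rangle=\frac12\iint K(s,s')\psi(s)\psi(s')\left(\frac{f(s)}{\psi(s)}-\frac{f(s')}{\psi(s')}\right)^2ds\,ds'.
\]
Since $R(t,s)\ge h(t-s)$, the kernel $K$ is positive in a strip around the diagonal. So this form is nonnegative and vanishes only on multiples of $\psi$.
\end{proof}

\subsection{Proofs for Section \ref{SecTime}}

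\begin{proof}[Proof of Lemma \ref{LocLem}]
By \eqref{descent} and the maximal inequality, for every stopping time $\sigma\ge0$ and every $\cF_\sigma$-measurable $y$,
\begin{equation}\label{stop}
\P\left(\tau<\infty,\ \zeta\le\sigma,\ c_0\int_\sigma^\infty U_tdt>y\ \Big|\ \cF_\sigma\right)\le e^{-y/\epsilon}.
\end{equation}
Put $y_\epsilon=3\epsilon\log L$, which tends to zero. We first establish three properties, each of which fails on $\{\tau<\infty\}$ with probability $o(1)$.

\emph{(a) $\zeta\ge T_\epsilon$ for some deterministic $T_\epsilon\to\infty$.} Let $v$ solve $v=U_{\eta_0}+h*(\phi(v)1_{(0,\infty)})$ on $(0,\infty)$, and let $\eta=\eta_0+\phi(v)1_{(0,\infty)}dt$. By Gronwall's inequality, $\E|U_t-v(t)|=O(\sqrt\epsilon)$ on bounded intervals. So $M_T\to M_\eta(T)$ in probability for each $T$.

The function $M_\eta$ has no first zero $t>0$. At such a zero, $v$ would vanish almost everywhere just before $t$, and so would $M_\eta'=\phi(v)-v$. Hence $M_\eta(T)>0$. Now \eqref{mass} and \eqref{stop} give $\P(\tau<\infty,\zeta\le T)\to0$ for each $T$, which implies (a).

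\emph{(b) Two windows cost at most $V$.} Choose $f_1=0,f_2,\dots$ in $C_c(\R)$ with $I=\sup_i\cL(\cdot,f_i)$ on $\cK$. Consider the functions $f=f_i(\cdot-k)+f_j(\cdot-l)$ that are supported in $(0,\infty)$, where $i,j\le\sqrt L$ and $k,l$ are integers in $[0,2e^{V/\epsilon}]$ with $|k-l|\le3L$. There are $O(L^2e^{V/\epsilon})$ of them, and $\E e^{\cL(Z,f)/\epsilon}=1$ for each. So with probability $1-O(1/L)$ they all satisfy $\cL(Z,f)\le V+y_\epsilon$.

\emph{(c) Little activity follows a low state.} With deterministic error terms,
\begin{align}
\int_t^\infty U&\le CM_s+o(1)&&\text{if }0\le s\le t\le s+3L\text{ and }t\ge\zeta,\label{c1}\\
\int_t^\infty U&\le o(1)&&\text{if }\zeta\le t\le3L.\label{c2}
\end{align}
Let $t_1<t_2<\cdots$ be the spike times. At most one of them is the last, so by \eqref{density},
\[
\sum_i\E\big[e^{-\alpha M_{t_i}/\epsilon};\ t_i<\infty\big]\le1 .
\]
Apply \eqref{stop} with $\sigma=t_i+j\epsilon$ for $0\le j\le4L/\epsilon$, and with $y=\alpha M_{t_i}+y_\epsilon$. The sum of the probabilities over all $i$ and $j$ is $O(\epsilon^{-1}L^{-2})=o(1)$. Moving $t$ to the next grid point changes the integral by at most $a\epsilon$. This proves \eqref{c1} when $s$ is a spike time.

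For general $s$, let $t_i$ be the first spike after $s$. Then $\int_s^{t_i}U\le M_s$ and $M_{t_i}\le M_s+\epsilon$, so \eqref{c1} follows. If there is no such spike, it follows from \eqref{mass}. For \eqref{c2}, take $\sigma=j\epsilon$ and $y=y_\epsilon$.

Now take any sequence $\epsilon_n\to0$, and any outcomes for which $\tau\le e^{V/\epsilon}$ and (a), (b), (c) and the event in \eqref{good} hold. It suffices to show that $\zeta>3L$ and $d(\zeta,2L)\to0$ along a subsequence.

The paths $\eta_n=Z(\zeta+\cdot)$ lie in $\cK_{C_0}$, and $\zeta\le\tau+C$. Pass to a subsequence along which $\eta_n\to\eta$ and the fractional part of $\zeta$ converges. By (a) and (b), $I(\eta)\le V$. So $U_{\eta_n}\to U_\eta$ locally uniformly and $U_\eta(0)=a$. In particular $\liminf\int_0^\infty U_{\eta_n}>0$. By \eqref{c2}, $\zeta>3L$ for large $n$. By \eqref{c1},
\begin{equation}\label{Mlow}
\liminf_{n\to\infty}\ \inf_{-3L\le s\le0}M_{\eta_n}(s)>0,
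\end{equation}
and Lemma \ref{ZeroLem}(ii) applies to $\eta$. So $\eta\in\cX$, and $\eta=\eta_*$ by Theorem \ref{PathThm}.

It remains to control the two tails. By \eqref{c1} with $s=t=\zeta+T$,
\[
\limsup_{n\to\infty}\int_T^\infty U_{\eta_n}\le CM_{\eta_*}(T),
\]
and the right side tends to zero as $T\to\infty$. By \eqref{mass}, the mass of $\eta_n$ after $T$ is then small, and hence so is $\sup_{t\ge2T}U_{\eta_n}(t)$.

Next let $s_n\in[-2L,0]$ with $s_n\to-\infty$, and let $\tilde\eta$ be a limit point of $\eta_n(s_n+\cdot)$. The functional $\cL$ is additive over test functions with disjoint supports. So (b) gives $I(\eta_*)+I(\tilde\eta)\le V$, that is $I(\tilde\eta)=0$. By \eqref{Mlow} and Lemma \ref{ZeroLem}(i), $\tilde\eta=m\,dt$. Thus $U_{\eta_n}(s_n)\to m$, and $d(\zeta,2L)\to0$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LapLem}]
Shift time so that $\theta=0$. All expectations are conditional on the past up to $-L$. We write $\tilde\P$ for the tilted law, and put $\mathcal T=\{d(0,L)\le\delta_\epsilon\}$. Error terms are deterministic and uniform.

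\emph{Step 1: change of measure.} On $\mathcal T$ there are finitely many spikes, by \eqref{mass}. By \eqref{density}, on this event
\[
\frac{d\P}{d\tilde\P}=\exp\big(-\epsilon^{-1}\cL(Z,w1_{(-L,\infty)})\big).
\]
The past is in $\cK_C$ and $w$ is increasing, so \eqref{tails} and \eqref{L} give
\begin{equation}\label{past}
\int_{-\infty}^{-L}w\,dt+\int_{(-\infty,-L]}w\,dZ=o(\epsilon).
\end{equation}
We may therefore replace $w1_{(-L,\infty)}$ by $w$, with an error $o(\epsilon)$ in $\cL$. Let $D=(U-u)1_{(-L,\infty)}$. We have $\cL(\eta_*,w)=V$. By \eqref{bregman}, \eqref{past} and Taylor's formula, on $\mathcal T$,
\begin{equation}\label{RN}
\frac{d\P}{d\tilde\P}=\exp\left(-\frac V\epsilon+\frac{1+o(1)}{2\epsilon}\|D\|_\cH^2+o(1)\right).
\end{equation}

\emph{Step 2: linearization.} Let $\sigma$ be the first time $t\ge-L$ at which $|D_t|>\delta_\epsilon$ or $\int_0^{t\vee0}|D|>\delta_\epsilon$. Thus $\sigma=\infty$ on $\mathcal T$. Let $P$ be the point process that has no points up to $-L$, equals $N^\epsilon$ on $(-L,\sigma]$, and is an independent Poisson process of intensity $x/\epsilon$ after $\sigma$. Write $\lambda/\epsilon$ for its intensity under $\tilde\P$, and define $X\in\cH$ as in Lemma \ref{MartLem}, with $k_s=h_s$. By \eqref{hs},
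\[
\int\|h_s\|_\cH^2|\lambda_s-x(s)|ds\le C\int_{-\infty}^{-L}w+C\int_{-L}^\sigma w|D|=o(1).
\]
On $\mathcal T$ we have $e^{-w}(\phi(U)-\phi(u))=(1+o(1))\beta D$ on $(-L,\infty)$. Hence
\[
D=\cA\big((1+o(1))D\big)+v+\sqrt\epsilon X,
\]
where $v$ is the input after time $-L$ produced by $(Z-\eta_*)|_{(-\infty,-L]}$. The function $v$ is bounded, so by \eqref{past},
\[
\|v\|_\cH^2\le C\int z|v|\le C\int_{(-\infty,-L]}w\,d(Z+\eta_*)=o(\epsilon).
\]
Since $\|D\|_\cH=o(1)$ on $\mathcal T$, we obtain on this event
\[
\epsilon\|X\|_\cH^2=o(1),\qquad\big\|\epsilon^{-1/2}D-(1-\cA)^{-1}X\big\|_\cH\le o(1)(1+\|X\|_\cH).
\]
Define
\[
|f|_*^2=\|(1-\cA)^{-1}f\|_\cH^2-\left(\int g\,(1-\cA)^{-1}f\right)^2.
\]
This is an equivalent Hilbert norm on $\cH$, because $\int g^2/\chi<1$. As $F(0)=\int gD$, \eqref{RN} gives, for any event $E$,
\begin{equation}\label{formula}
\E[\Xi(0)1_E]=\frac{b\,e^{-V/\epsilon}}{\sqrt{2\pi\epsilon}}\ \tilde\E\Big[e^{\frac12(1+o(1))|X|_*^2+o(1)};\ E\cap\mathcal T\Big].
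\end{equation}

\emph{Step 3: the Gaussian integral.} We apply Lemma \ref{MartLem}(ii) in $(\cH,|\cdot|_*)$. Let $\gamma=S^*(g/\chi)$. Then
\[
|h*(\sqrt xf)|_*^2=\langle f,(K-\gamma\otimes\gamma)f\rangle ,
\]
so the limiting covariance $\Sigma$ has the same nonzero eigenvalues as $K-\gamma\otimes\gamma$. We have $\langle\gamma,\psi\rangle=\int gS\psi=b\ne0$. By Theorem \ref{HessThm} and compactness, $\|\Sigma\|<1$. The formula for a rank-one perturbation gives
\[
\det(1-\Sigma)=\lim_{y\uparrow1}\det(1-yK)\big(1+\langle\gamma,(1-yK)^{-1}\gamma\rangle\big)=\frac{b^2\,{\det}'(1-K)}{\int\psi^2}.
\]
For the Gaussian limit $G$ we have $\E e^{|G|_*^2/2}=\det(1-\Sigma)^{-1/2}$.

On $\mathcal T$ we have $|X|_*^2=o(1/\epsilon)$. The uniform integrability in Lemma \ref{MartLem}(ii) therefore shows that the limit superior of the expectation on the right of \eqref{formula} is at most $\det(1-\Sigma)^{-1/2}$. If $\tilde\P(E\cap\mathcal T)\to1$, Fatou's lemma gives the matching lower bound. The factor $b$ cancels, and we obtain \eqref{rate}.
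\end{proof}

\begin{lemma}\label{DiracLem}
With deterministic error terms, the following hold.
\begin{enumerate}
\item[(i)] $\int\Xi(\theta)d\theta\le1+o(1)$ for any choice of $\delta_\epsilon\to0$.
\item[(ii)] If $\delta_\epsilon\ge\epsilon^{1/12}$ and $d(\zeta,2L)\le\delta_\epsilon^3$, then $\int_{\zeta-1}^{\zeta+1}\Xi(\theta)d\theta\ge1-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F'(\theta)=-\int g'(t)U_{\theta+t}dt$. This equals $-b+o(1)$ when $\theta$ is within $o(1)$ of the set $\{\Xi>0\}$. If $\theta<\theta'$ both lie in this set, then $|u(\theta'-\theta)-u(0)|\le2\delta_\epsilon$. So the set has diameter $o(1)$, and the substitution $y=F(\theta)/\sqrt\epsilon$ proves (i).

For (ii), recall that $u$ is Lipschitz and monotone. So if $|\theta-\zeta|\le\delta_\epsilon^2$, then $d(\theta,L)\le C\delta_\epsilon^2\le\delta_\epsilon$. Also $F(\zeta)=O(\delta_\epsilon^3)$. Hence on this interval $F$ decreases from above $b\delta_\epsilon^2/2$ to below $-b\delta_\epsilon^2/2$. Since $\delta_\epsilon^2/\sqrt\epsilon\to\infty$, the same substitution proves (ii).
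\end{proof}

\begin{proof}[Proof of Lemma \ref{LowLem}]
\emph{Step 1: reduction.} Consider the process in which the input $U_\eta(t)$ is deleted for $t>L$. By \eqref{density}, the density of the original process on finite configurations is at least $e^{-\alpha M_\eta(L)/\epsilon}$ times that of the modified process. After time $L$, the modified process is a Hawkes process with history $Z|_{(0,L]}$. By Poisson domination, this history lies in a fixed $\cK_C$ with probability $1-o(1)$, whatever $\eta$ is. Adding $m\,dt$ to the history can only delay extinction. So it suffices to prove that
\begin{equation}\label{goal}
\P(\tau\le L^2+L)\ge(1-o(1))rL^2,
\end{equation}
uniformly over initial histories in $\cK_C$ that dominate $m\,dt$ on $(-\infty,0]$.

We claim that, uniformly over these histories and over $\theta\in[2L,L^2]$,
\begin{equation}\label{LLN}
\tilde\P_\theta\big(d(\theta,L)\le\delta,\ \tau\le\theta+L\big)\to1\qquad\text{for every }\delta>0 .
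\end{equation}
If so, the same holds for some $\delta_\epsilon\to0$. The laws $\P$ and $\tilde\P_\theta$ agree on $\cF_{\theta-L}$. Hence the second part of Lemma \ref{LapLem} applies with $E_\epsilon=\{\tau\le\theta+L\}$, for a set of pasts of probability $1-o(1)$. This gives $\E[\Xi(\theta);\tau\le L^2+L]\ge(1-o(1))r$. Integrating over $\theta$ and using Lemma \ref{DiracLem}(i), we get \eqref{goal}.

\emph{Step 2: proof of \eqref{LLN}.} Shift time by $\theta$, so that the process starts at $-\theta$, and work under the tilted law. Put $D=(U-u)1_{(-\theta,\infty)}$. On $(-\theta,\infty)$,
\[
D=h*\big(1_{(-\theta,\infty)}e^{-w}(\phi(U)-\phi(u))\big)+v+\xi .
\]
Here $v$ is the input produced by $(Z-\eta_*)|_{(-\infty,-\theta]}$. It is nonnegative and bounded, and it tends to zero as $t+\theta\to\infty$. The term $\xi$ is the input produced by the compensated spikes, plus an error $O(w(-L))$ due to the absence of tilt before $-L$. By Lemma \ref{MartLem}(i) on each unit interval, a union bound, \eqref{BV} and $\log L=o(1/\epsilon)$, the variable $\bar\xi=\sup_{t\le2L}|\xi(t)|$ tends to zero in probability.

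By concavity, $D^+\le\cA D^++v+\bar\xi$ up to time $2L$. Hence $D^+\le\sum_n\cA^nv+C\bar\xi$. The series converges uniformly by \eqref{super}, and each term is at most $\alpha^nh^{*n}*v$, which tends to zero as $t+\theta\to\infty$. So $\sup_{[-L,2L]}D^+\to0$ in probability.

For the negative part, choose $\delta_0>0$ such that $\phi'((y-\delta_0)^+)\le\kappa^{-1/2}\phi'(y)$ on $[0,m]$, with $\kappa$ from \eqref{super}. Let $\sigma$ be the first time at which $D^->\delta_0$. Before $\sigma\wedge2L$ we have $D^-\le\kappa^{-1/2}\cA D^-+\bar\xi$, and hence $D^-\le C\bar\xi$ by \eqref{super}. Since $h$ and $\phi$ are bounded, it follows that $D^-(t)\le C\bar\xi+C(t-\sigma)$ for $\sigma\le t\le2L$. So $\sigma\ge2L$ when $\bar\xi$ is small, and $\sup_{t<2L}D^-\to0$ in probability.

Finally, $\alpha e^{-w}$ is bounded away from one from above on a right half-line. So Lemma \ref{TailLem}(i) applies to $t\mapsto\tilde\E U_t$, and $\tilde\E\int_T^\infty U=O(\omega(T))$. This controls the integral in $d$. It also shows that the expected number of spikes after $L$ is $O(\omega(L)/\epsilon)=o(1)$. Without such spikes, $\sup_{t\ge2L}U_t=o(1)$ with probability $1-o(1)$, by Poisson domination. This proves \eqref{LLN}.
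\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Put $L_2=L_1+L$. Then $L_2\sim L_1$, $rL_2\to0$ and $re^{V/\epsilon}\to\infty$.

\emph{Step 1: upper bound on $\P(r\tau>t)$.} Let $\sigma$ be the first positive multiple of $L_2$ such that $(\sigma-L,\sigma]$ contains no spike. On $\cG_s$, the past up to time $s$ contributes $O(\Hb(L-1))=o(\epsilon)$ to $M_{s+L}$. By Lemma \ref{LowLem},
\[
\P\big(\sigma\le(j+1)L_2\mid\cF_{jL_2}\big)\ge(1-o(1))rL_2\qquad\text{on }\cG_{jL_2}.
\]
Together with \eqref{good}, this gives $\P(r\sigma>t)\le e^{-t}+o(1)$. On $\cG_\sigma$ we have $M_\sigma=o(\epsilon)$, so a later spike has conditional probability $o(1)$. Hence
\begin{equation}\label{upper}
\limsup_{\epsilon\to0}\P(r\tau>t)\le e^{-t}.
\end{equation}
In particular $\P(\tau\le e^{V/\epsilon})\to1$, and (ii) follows from Lemma \ref{LocLem}.

\emph{Step 2: lower bound.} By Lemma \ref{LocLem}, we can choose $\delta_\epsilon\to0$ with $\delta_\epsilon\ge\epsilon^{1/12}$ so that, with probability $1-o(1)$, we have $d(\zeta,2L)\le\delta_\epsilon^3$ and $3L<\zeta\le\tau+L$. By Lemma \ref{DiracLem}(ii) and \eqref{good},
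\[
\P(r\tau\le t)\le o(1)+(1+o(1))\int_{2L}^{t/r+2L}\E[\Xi(\theta);\cG_{\theta-L}]d\theta .
\]
If $\Xi(\theta)>0$, then $U_{\theta-L}\ge m/2$. On $\cG_{\theta-L}$, this requires a spike in $(\theta-2L,\theta-L]$. That event belongs to $\cF_{\theta-L}$ and implies $\tau>\theta-2L$. By Lemma \ref{LapLem}, the integrand is therefore at most $(1+o(1))r\,\P(\tau>\theta-2L)$. Using \eqref{upper},
\[
\limsup_{\epsilon\to0}\P(r\tau\le t)\le\limsup_{\epsilon\to0}\int_0^t\P(r\tau>s)ds\le1-e^{-t}.
\]
This proves (i).

\emph{Step 3: the mean.} Let $p(t)$ be the probability of a spike in $(t-L_2,t]$, and put
\[
n(t)=\frac\alpha\epsilon\,\E\int_{(-\infty,t]}H(t+L-s)Z(ds).
\]
Lemma \ref{LowLem} at time $t$, together with $e^{-y}\ge1-y$, gives
\[
\P(t-L_2<\tau\le t+L_2)\ge\tfrac12rL_2\big(p(t)-n(t)\big).
\]
Integrating over $t$, we get, for $0\le T\le T'<\infty$,
\begin{equation}\label{mean}
\int_T^{T'}p\le\frac4r\,\P(\tau>T-L_2)+\int_0^{T'}n .
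\end{equation}
Splitting $\E\phi(U_t)$ according to whether $(t-L_2,t]$ contains a spike, we find
\[
\E Z((0,T'])\le\|\phi\|_\infty\int_0^{T'}p+\alpha M_{\eta_0}(0)+\alpha H(L_2)\,\E Z((0,T']).
\]
So $\E Z((0,T'])\le C+C\int_0^{T'}p$. By Fubini's theorem and the hypothesis on $\eta_0$,
\[
\int_0^{T'}n\le\frac\alpha\epsilon\left(\Hb(L)\,\E Z((0,T'])+\int\Hb(-s)\eta_0(ds)\right)\le o(1)\int_0^{T'}p+\frac C\epsilon .
\]
Taking $T=0$ in \eqref{mean} now gives $\int_0^\infty p=O(1/r)$ and $\int_0^\infty n=o(1/r)$.

By \eqref{density}, $\P(\tau>t+L)\le p(t+L)+n(t)$. So \eqref{mean} and (i) yield
\[
\limsup_{\epsilon\to0}\ r\int_{t/r}^\infty\P(\tau>s)ds\le4e^{-t}.
\]
Together with (i), this proves (iii).
\end{proof}

\subsection{Proofs for Section \ref{SecMemory}}

\begin{proof}[Proof of Proposition \ref{SharpProp}]
(i) Fix $\rho\in(1/\alpha,1)$. For large $T$ we have $\int_0^Th\ge\rho$. The process then dominates the one with intensity function $\phi(\rho\,\cdot)$ and kernel $h1_{(0,T]}/\int_0^Th$, to which Theorem \ref{MainThm} applies. By Theorem \ref{PathThm}, the exponent of that process is at least $C^{-1}\int_0^Tth(t)dt$, with $C$ independent of $T$. Now let $T\to\infty$.

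(ii) The intensity is always at least $\phi(mH(t))/\epsilon\ge mH(t)/\epsilon$. So $\P(\tau\le T)\le e^{-m\Hb(T)/\epsilon}$. Choose $T_n\to\infty$ with $\Hb(T_n)\log T_n\ge c'>0$, and let $\epsilon_n=c/\log T_n$. Along this sequence, $\P(\tau\le e^{c/\epsilon_n})\le e^{-mc'/c}<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ExpCor}]
The system \eqref{EL} becomes $u'=x-u$, $w'=w-z$. The quantity $uw-\phi(u)(1-e^{-w})$ is conserved, and it vanishes at $-\infty$. Hence $w=W(u)$ and $V=-\int wu'=\int_0^mW$.

We compute the determinant by the method of Gelfand and Yaglom \cite{GY}. The function $Q=w/\phi(u)$ satisfies $Q'=(1-\beta)Q$, so $R(t,s)=Q(s)/Q(t)$ for $t>s$. Introduce the variable $y(t)=\int_{-\infty}^tQ^2x$, which ranges over $(0,\infty)$. Let $\nu$ be the image of $\chi Q^{-2}dt$ under this map. Then $SS^*$ is unitarily equivalent to the kernel $y\wedge y'$ on $L^2(\nu)$, and $\int y\,d\nu=\mathrm{tr}\,K<\infty$. Fredholm's expansion gives
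\[
\det(1-\lambda K)=\sum_{n\ge0}(-\lambda)^n\int_{y_1<\dots<y_n}y_1(y_2-y_1)\cdots(y_n-y_{n-1})\,d\nu^{\otimes n}=f_\lambda'(\infty),
\]
where $f_\lambda''=-\lambda\nu f_\lambda$, $f_\lambda(0)=0$ and $f_\lambda'(0)=1$.

As a function of $y$, $-Qu'$ solves this differential equation with $\lambda=1$, and its derivative is $w'/Q$. It vanishes at $y=0$. Moreover,
\[
C_-:=\lim_{t\to-\infty}\frac{w'}Q=m(1-\phi'(m)),\qquad C_+:=\lim_{t\to+\infty}(-Qu')=(1-q)(1-\alpha q).
\]
So $f_1=-Qu'/C_-$ and $f_1(\infty)=C_+/C_-$.

Let $\dot f=\partial_\lambda f_\lambda$ at $\lambda=1$. Then $(f_1\dot f'-f_1'\dot f)'=-\nu f_1^2$. At infinity, $f_1'(y)=\int_y^\infty f_1d\nu=o(1/y)$ and $\dot f(y)=O(y)$. Therefore
\[
{\det}'(1-K)=-\dot f'(\infty)=\frac{\int f_1^2d\nu}{f_1(\infty)}=\frac{\|S\psi\|_\cH^2}{C_-C_+}=\frac{\int\psi^2}{C_-C_+}.
\]
Substituting this in \eqref{rate} completes the proof.
\end{proof}

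\begin{thebibliography}{99}\small
\bibitem{AN} Agathe-Nerine, Z. (2022). Long-term stability of interacting Hawkes processes on random graphs. arXiv:2207.13942.
\bibitem{AM} Assaf, M. and Meerson, B. (2017). WKB theory of large deviations in stochastic populations. \emph{J. Phys. A} 50.
\bibitem{Bacry} Bacry, E., Delattre, S., Hoffmann, M. and Muzy, J.-F. (2013). Some limit theorems for Hawkes processes and application to financial statistics. \emph{Stochastic Process. Appl.} 123.
\bibitem{BFRW} Bates, P., Fife, P., Ren, X. and Wang, X. (1997). Traveling waves in a convolution model for phase transitions. \emph{Arch. Ration. Mech. Anal.} 138.
\bibitem{BN} Berestycki, H. and Nirenberg, L. (1991). On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.} 22.
\bibitem{Bolt} Bolthausen, E. (1987). Laplace approximations for sums of independent random vectors. II. Degenerate maxima and manifolds of maxima. \emph{Probab. Theory Related Fields} 76.
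\bibitem{BT} Bordenave, C. and Torrisi, G. L. (2007). Large deviations of Poisson cluster processes. \emph{Stoch. Models} 23.
\bibitem{BR} Bouchet, F. and Reygner, J. (2016). Generalisation of the Eyring--Kramers transition rate formula to irreversible diffusion processes. \emph{Ann. Henri Poincar\'e} 17.
\bibitem{BdH} Bovier, A. and den Hollander, F. (2015). \emph{Metastability: A Potential-Theoretic Approach}. Springer.
\bibitem{BM} Br\'emaud, P. and Massouli\'e, L. (1996). Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24.
\bibitem{BDG} Brooks, M. and Di Ges\`u, G. (2026). Eyring--Kramers asymptotics for infinite-dimensional stochastic gradient systems. arXiv:2606.16083.
\bibitem{CCM1} Chazottes, J.-R., Collet, P. and M\'el\'eard, S. (2016). Sharp asymptotics for the quasi-stationary distribution of birth-and-death processes. \emph{Probab. Theory Related Fields} 164.
\bibitem{CCM2} Chazottes, J.-R., Collet, P. and M\'el\'eard, S. (2017). On time scales and quasi-stationary distributions for multitype birth-and-death processes. arXiv:1702.05369.
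\bibitem{DFH} Delattre, S., Fournier, N. and Hoffmann, M. (2016). Hawkes processes on large networks. \emph{Ann. Appl. Probab.} 26.
\bibitem{DL} Duval, C. and Lu\c{c}on, E. (2025). Local stability and rates of convergence to equilibrium for the Nonlinear Renewal Equation; applications to Hawkes processes. arXiv:2512.14214.
\bibitem{GWZ} Gao, F., Wang, Y. and Zhu, L. (2026). Fluctuations, moderate and large deviations about hydrodynamic limits of space-time Hawkes processes. arXiv:2611.08339.
\bibitem{GZ} Gao, F. and Zhu, L. (2018). Some asymptotic results for nonlinear Hawkes processes. \emph{Stochastic Process. Appl.} 128.
\bibitem{GY} Gelfand, I. M. and Yaglom, A. M. (1960). Integration in functional spaces and its applications in quantum physics. \emph{J. Math. Phys.} 1.
\bibitem{HJK} Hamza, K., Jagers, P. and Klebaner, F. C. (2016). On the establishment, persistence, and inevitable extinction of populations. \emph{J. Math. Biol.} 72.
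\bibitem{Hawkes} Hawkes, A. G. (1971). Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58.
\bibitem{Langer} Langer, J. S. (1967). Theory of the condensation point. \emph{Ann. Physics} 41.
\bibitem{LM} L\"ocherbach, E. and Monmarch\'e, P. (2022). Metastability for systems of interacting neurons. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58.
\bibitem{Pinelis} Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22.
\bibitem{WZ} Wang, Y. and Zhu, L. (2026). Moderate deviations for nonlinear Hawkes processes. arXiv:2609.10203.
\bibitem{WZ2} Wang, Y. and Zhu, L. (2026). An Eyring--Kramers law for the hypoelliptic third-order Langevin diffusion. arXiv:2607.20882.
\bibitem{ZhuCLT} Zhu, L. (2013). Central limit theorem for nonlinear Hawkes processes. \emph{J. Appl. Probab.} 50.
\bibitem{ZhuLDP} Zhu, L. (2014). Process-level large deviations for nonlinear Hawkes point processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50.
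\end{thebibliography}

\end{document}
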